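\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
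\newcommand{\cV}{\mathcal{V}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Syzygies of ruled varieties]{Syzygies of ruled varieties and the\\
Gallego--Purnaprajna conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear part of the minimal free resolution of a projective
bundle over a curve. Over an elliptic curve, we bound from below the
slopes of the direct image of a twisted kernel bundle. For ruled
surfaces, this bound proves the 1996 conjecture of Gallego and
Purnaprajna, which describes numerically all line bundles with
property $N_p$. In arbitrary dimension, it proves Mukai's conjecture
for every projective bundle over an elliptic curve, and the constant
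is optimal. Over a curve of any genus $g$, we extend Green's $2g+1+p$
theorem to projective bundles satisfying a generic vanishing condition.
This gives the optimal bound for ruled surfaces with invariant $e\ge 0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Property $N_p$ and elliptic ruled surfaces}
\label{subsec:intro-gp}

Let $L$ be an ample, globally generated line bundle on a smooth complex
projective variety $X$, and put $S=\Sym H^0(X,L)$. One says that $L$ has
\emph{property $N_p$} if the minimal free resolution of the $S$-module
$\bigoplus_{q\ge 0}H^0(X,L^q)$ begins with
\[
S \longleftarrow S(-2)^{\oplus b_1}\longleftarrow \cdots
\longleftarrow S(-p-1)^{\oplus b_p}.
\]
Property $N_0$ means that $L$ defines a projectively normal embedding,
and $N_1$ adds that the ideal of the image is generated by quadrics.
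By a theorem of Green \cite{Gr1}, a line bundle of degree at least
$2g+1+p$ on a curve of genus $g$ has property $N_p$. On an elliptic
curve, the resulting bound $p+3$ is also necessary.

Gallego and Purnaprajna proposed an equally precise answer for ruled
surfaces over an elliptic curve \cite[Conjecture~7.3]{GP2}. As in
\cite[V.2]{Ha}, denote by $e$ the invariant of the surface, by $C_0$ a
minimal section, and by $f$ a fiber. Park \cite{Pa1} settled the case
$e\ge 0$. The one remaining surface has $e=-1$, and is the symmetric
square of the base. It contains elliptic curves in the classes $C_0$
and $2C_0-f$, on which a line bundle $L\equiv aC_0+bf$ has degrees $a+b$
and $a+2b$. The conjecture says that these curves are the only
obstructions to property $N_p$.

Park \cite{Pa2} showed that they are indeed obstructions. The converse
was known for $p=0$ (Homma \cite{Ho}), for $p=1$ (Gallego--Purnaprajna
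\cite{GP1}), for $a=1$ and for $a+2b\ge 2p+5$ (Park \cite{Pa1}), and,
recently, for $b=0$ (Niu--Wei \cite{NW}). We prove it in general in
Theorem~\ref{thm:gp}.

\begin{theorem}
\label{thm:intro1}
Let $X$ be an elliptic ruled surface with $e=-1$, let $L$ be a line
bundle in the numerical class $aC_0+bf$, and let $p\ge 0$. Then $L$ has
property $N_p$ if and only if
\[
a\ge 1,\qquad a+b\ge p+3,\qquad a+2b\ge p+3 .
\]
\end{theorem}

\subsection{Adjoint line bundles}
\label{subsec:intro-mukai}

Mukai's conjecture is a higher-dimensional version of Green's theorem.
In its strongest form, it predicts that $K_X+(n+2+p)A+B$ has property
$N_p$ whenever $A$ is ample, $B$ is nef, and $n=\dim X$. Ein and
Lazarsfeld \cite{EL} proved this for very ample $A$, and Bangere and
Lacini \cite{BL} for globally generated $A$ and $B=0$. Caucci and Park
\cite{CP} have just shown that the conjecture fails in every dimension
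$n\ge 2$. Their examples are a product of an elliptic curve with a curve
of genus $2$, and projective bundles over that product.

For projective bundles over a curve, the problem goes back to Butler
\cite{Bu}, who obtained a bound of order $2n(p+1)$ in place of $n+2+p$.
Park proved the conjectured bound in several cases \cite{Pa1,Pa3}, but
it remained open even for elliptic ruled surfaces. In
Theorem~\ref{thm:mukai} and Example~\ref{ex:sharp} we obtain a complete
answer over an elliptic curve.

\begin{theorem}
\label{thm:intro2}
Let $\cE$ be a vector bundle of rank $n\ge 2$ on an elliptic curve, and
let $X=\PP(\cE)$. If $A$ is ample and $B$ is nef, then
\[
K_X+(n+2+p)A+B
\]
has property $N_p$, for every $p\ge 0$. For no $n$ and $p$ can the
coefficient $n+2+p$ be lowered.
\end{theorem}

Both theorems are proved by pushing forward to the base and estimating
slopes, in the manner of Butler and Park. The new point is the choice of
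the bundle to be estimated. Let $M_L$ be the kernel of the evaluation map
of $L$, and let $\pi$ be the projection to the base. The earlier estimates
rest on $\pi_*M_L$, whose slope is less than $-1$. We use
$\pi_*(M_L\otimes A)$ instead. Under the hypotheses of
Theorem~\ref{thm:intro2}, all its quotients have slope at least
$-1/(p+1)$. To see this, we view one multiplication map from both of its
factors, and replace $M_L$ by the kernel bundle of an auxiliary vector
bundle, which has a short resolution. The factors of multiplication maps
are interchanged in a related way in \cite{GP2}, and in Pareschi's work
on abelian varieties \cite{Pr}.

\subsection{Curves of arbitrary genus}
\label{subsec:intro-genus}

When the base has genus $g\ge 2$, slopes alone do not give Green's
constant. We supplement them by evaluating at general fibers, and prove
the following in Theorem~\ref{thm:genus}.

\begin{theorem}
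\label{thm:intro3}
Let $\pi\colon X\to C$ be a projective bundle over a curve of genus
$g\ge 1$, and let $L$ be a line bundle on $X$ whose restriction to a fiber
has property $N_p$. If $H^1(C,\pi_*L(-D))=0$ for some divisor $D$ of
degree $g+p+2$, then $L$ has property $N_p$.
\end{theorem}

If $\pi_*L$ is replaced by a line bundle on $C$, the vanishing hypothesis
says exactly that its degree is at least $2g+1+p$. For surfaces, we get the
following consequence, see Corollary~\ref{cor:ruled}.

\begin{corollary}
\label{cor:intro4}
Let $X$ be a ruled surface with $e\ge 0$ over a curve of genus $g\ge 1$.
A line bundle $L\equiv aC_0+bf$ with $a\ge 1$ and $b-ae\ge 2g+1+p$ has
property $N_p$. In particular, Mukai's conjecture holds for $X$.
\end{corollary}

Park \cite[Theorem~1.2]{Pa2} proved this bound for $e\ge g-2$, and the
weaker bound $b-ae\ge 3g-1-e+p$ for $0\le e\le g-3$. We do not settle
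Mukai's conjecture for all stable bundles in genus $g\ge 2$; see
Remark~\ref{rem:open}.

\section{Direct images of kernel bundles}
\label{sect:prelim}

We work over $\C$. Throughout, $C$ is a smooth projective curve of genus
$g\ge 1$. In adjoint expressions, a sum of line bundles stands for their
tensor product.

\subsection{Slopes}
\label{subsec:slopes}

For a vector bundle $\cF$ on $C$, let $\mu^-(\cF)$ be the least slope of a
non-zero quotient bundle of $\cF$. This minimum is attained by a stable
quotient, and it cannot decrease when $\cF$ is replaced by a quotient. If
$\cF$ is globally generated, we write $M_{\cF}$ for the kernel of
$H^0(\cF)\otimes\OO\to\cF$, on $C$ as well as on other varieties.

We need the following facts from \cite[\S\S1--2]{Bu}. The last one is
\cite[Corollary~1.3]{Bu}.

\begin{lemma}
\label{lem:slopes}
Let $\cF$ and $\cF'$ be vector bundles on $C$, and put $\nu=\mu^-(\cF)$.
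\begin{enumerate}
\item \label{s1}
$\mu^-(\cF\otimes\cF')=\nu+\mu^-(\cF')$ and $\mu^-(\Sym^a\cF)=a\nu$.
\item \label{s2}
If $\nu>2g-2$, then $H^1(C,\cF)=0$. If $\nu>2g-1$, then $\cF$ is globally
generated.
\item \label{s3}
If $\nu\ge 2g$, then $\mu^-(M_{\cF})\ge -\nu/(\nu-g)\ge -2$.
\end{enumerate}
\end{lemma}

In the other direction, if $H^1(C,\cF)=0$, then every quotient of $\cF$
has non-negative Euler characteristic. Hence
\begin{equation}
\label{eq:converse}
H^1(C,\cF)=0 \quad\Longrightarrow\quad \mu^-(\cF)\ge g-1.
\end{equation}

When $g=1$, stable bundles of rank $r$ and degree $d$ exist if and only if
$r$ and $d$ are coprime, see \cite{At,Tu}.

\subsection{Projective bundles}
\label{subsec:proj}

Fix a vector bundle $\cE$ of rank $n\ge 2$ on $C$. Let
$\pi\colon X=\PP(\cE)\to C$ be the bundle of one-dimensional quotients of
$\cE$, and let $H=\OO_X(1)$. Each line bundle on $X$ has the form
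$L=H^a\otimes\pi^*\xi$, and we put
\[
a(L)=a,\qquad \nu(L)=a\,\mu^-(\cE)+\deg\xi .
\]
Both functions are additive in $L$. If $a(L)\ge 0$, then
$\pi_*L=\Sym^a\cE\otimes\xi$, and so $\mu^-(\pi_*L)=\nu(L)$. If $a(L)>-n$,
then the higher direct images of $L$ vanish. Since
$K_X=H^{-n}\otimes\pi^*(\omega_C\otimes\det\cE)$, we have
\begin{equation}
\label{eq:canonical}
a(K_X)=-n,\qquad \nu(K_X)=2g-2+\deg\cE-n\mu^-(\cE)\ge 2g-2 .
\end{equation}

The line bundle $L$ is ample if and only if $a(L)>0$ and $\nu(L)>0$, see
\cite[Lemma~5.4]{Bu}. It follows that a nef line bundle has $a(L)\ge 0$
and $\nu(L)\ge 0$. The denominator of $\mu^-(\cE)$ is at most $n$, and
therefore
\begin{equation}
\label{eq:ample}
A \text{ ample}\quad\Longrightarrow\quad a(A)\ge 1
\ \text{ and }\ \nu(A)\ge 1/n .
\end{equation}

\begin{definition}
\label{def:positive}
A line bundle $L$ on $X$ is \emph{admissible} if $a(L)\ge 1$ and
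$\nu(L)>2g-1$.
\end{definition}

For admissible $L$, put $\cV=\pi_*L$ and $V=H^0(X,L)=H^0(C,\cV)$. By
Lemma~\ref{lem:slopes}, the bundle $\cV$ is globally generated. Thus $L$ is
ample and globally generated, and $H^1(X,L^q)=0$ for $q\ge 1$. Let
$\cM=M_{\cV}$, and let $\cR$ be the kernel of $\pi^*\cV\to L$. These
bundles fit in an exact sequence
\begin{equation}
\label{eq:filtration}
0\longrightarrow \pi^*\cM\longrightarrow M_L\longrightarrow \cR
\longrightarrow 0 .
\end{equation}

Property $N_p$ will be checked through the usual criterion, for which we
refer to \cite[\S1]{EL}.

\begin{lemma}
\label{lem:criterion}
Let $L$ be an ample, globally generated line bundle on a smooth projective
variety $Y$, with $H^1(Y,L^q)=0$ for $q\ge 1$. Then $L$ has property $N_p$
if and only if
\[
H^1\big(Y,\bw^iM_L\otimes L^q\big)=0
\quad\text{for all $1\le i\le p+1$ and $q\ge 1$.}
\]
\end{lemma}

\subsection{Regularity along the fibers}
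\label{subsec:regular}

We call a vector bundle $\cF$ on $X$ \emph{regular} if its restriction to
each fiber $F\cong\PP^{n-1}$ is $0$-regular in the sense of
Castelnuovo--Mumford. In that case $\cF|_F$ is globally generated and has
no higher cohomology. Consequently, $\pi_*\cF$ is a vector bundle with
fibers $H^0(F,\cF|_F)$, and $H^j(X,\cF)=H^j(C,\pi_*\cF)$ for all $j$.

\begin{lemma}
\label{lem:regular}
\begin{enumerate}
\item \label{r1}
If $\cF$ and $\cF'$ are regular, then so is $\cF\otimes\cF'$, and the map
$\pi_*\cF\otimes\pi_*\cF'\to\pi_*(\cF\otimes\cF')$ is surjective.
\item \label{r2}
If $L$ is admissible and $a(A)\ge 1$, then $M_L\otimes A$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything can be checked on a fiber $F$. There, the tensor product of an
$m$-regular and an $m'$-regular vector bundle is $(m+m')$-regular
\cite[Proposition~1.8.9]{La}. Suppose $\cF|_F$ is $0$-regular and
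$U\to H^0(F,\cF|_F)$ is a surjective linear map. The long exact cohomology
sequence shows that the kernel $\cK$ of $U\otimes\OO_F\to\cF|_F$ is
$1$-regular.

Taking $U=H^0(F,\cF|_F)$, we find $H^1(F,\cK\otimes\cF')=0$, and
\eqref{r1} follows. Taking $\cF=L$ and $U=V$, we find that $M_L|_F$ is
$1$-regular, and \eqref{r2} follows.
\end{proof}

\begin{definition}
\label{def:N}
For $L$ admissible and $a(A)\ge 1$, put $\cN(L,A)=\pi_*(M_L\otimes A)$.
\end{definition}

The next result shows that this one bundle controls many powers of $M_L$.

\begin{prop}
\label{prop:powers}
Let $L$ be admissible, let $a(A)\ge 1$, and let $i,q\ge 1$. Suppose that
$P=L^q\otimes A^{-i}$ satisfies $a(P)\ge 0$. Then
$M_L^{\otimes i}\otimes L^q$ is regular, and
\[
\mu^-\big(\pi_*(M_L^{\otimes i}\otimes L^q)\big)\ge
i\,\mu^-(\cN(L,A))+\nu(P).
\]
The same statements hold for $\bw^iM_L\otimes L^q$.
\end{prop}

\begin{proof}
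We have $M_L^{\otimes i}\otimes L^q=(M_L\otimes A)^{\otimes i}\otimes P$.
By Lemma~\ref{lem:regular}, this bundle is regular, and its direct image
is a quotient of $\cN(L,A)^{\otimes i}\otimes\pi_*P$. Now apply
Lemma~\ref{lem:slopes}\eqref{s1}. The exterior power is a direct summand
of the tensor power.
\end{proof}

\section{Projective bundles over an elliptic curve}
\label{sect:elliptic}

In this section and the next one, $C$ has genus $1$. A bundle $\cF$ on $C$
with $\mu^-(\cF)>0$ then has $H^1(C,\cF)=0$.

\subsection{A generation lemma}
\label{subsec:generation}

An ample line bundle on $X$ may have very few sections. Nevertheless, an
arbitrarily small positive twist from the base makes it globally
generated, provided we allow that twist to have higher rank.

\begin{lemma}
\label{lem:generation}
Let $A$ be an ample line bundle on $X$, and let $\cG$ be a vector bundle
on $C$ with $\mu^-(\cG)>0$. Then $A\otimes\pi^*\cG$ is globally generated,
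and $H^1(X,A\otimes\pi^*\cG)=0$.
\end{lemma}

\begin{proof}
Put $\cA=\pi_*A$, so that $\mu^-(\cA)>0$. The vanishing holds because
$\mu^-(\cA\otimes\cG)>0$.

Fix a point $x\in X$. Evaluation at $x$ maps $\cA$ onto a skyscraper sheaf
of length $1$ at $\pi(x)$. Let $\cA'$ be the kernel. If $\cS$ is a proper
subbundle of $\cA'$, then the sheaf $\cA/\cS$ has positive rank. Its
quotient by torsion has positive degree, and so $\deg(\cA/\cS)\ge 1$. Hence
$\deg(\cA'/\cS)\ge 0$. This shows that $\mu^-(\cA')\ge 0$, and thus
$H^1(C,\cA'\otimes\cG)=0$. Therefore the sections of $A\otimes\pi^*\cG$
generate its fiber at $x$.
\end{proof}

\subsection{A slope test}
\label{subsec:test}

Let $A$ be ample, and let $\cG$ be a stable bundle of rank $r$ and degree
$1$ on $C$. Put $W=H^0(X,A\otimes\pi^*\cG)$. By
Lemma~\ref{lem:generation}, there is an exact sequence of vector bundles
\begin{equation}
\label{eq:KG}
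0\longrightarrow \cK_{\cG}\longrightarrow W\otimes\OO_X\longrightarrow
A\otimes\pi^*\cG\longrightarrow 0 .
\end{equation}

\begin{lemma}
\label{lem:test}
Let $L$ be admissible, and fix $r\ge 1$.
\begin{enumerate}
\item \label{t1}
If $H^1(X,\cK_{\cG}\otimes L)=0$ for some stable $\cG$ of rank $r$ and
degree $1$, then $\mu^-(\cN(L,A))\ge -1/r$.
\item \label{t2}
If this vanishing holds for every such $\cG$, then
$\mu^-(\cN(L,A))>-1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cN=\cN(L,A)$. Both $H^1(X,L)$ and $H^1(X,A\otimes\pi^*\cG)$ vanish.
Hence the cokernel of the multiplication map
\[
V\otimes W\longrightarrow H^0(X,L\otimes A\otimes\pi^*\cG)
\]
is isomorphic both to $H^1(X,\cK_{\cG}\otimes L)$ and to
$H^1(X,M_L\otimes A\otimes\pi^*\cG)$. By
Lemma~\ref{lem:regular}\eqref{r2}, the latter group equals
$H^1(C,\cN\otimes\cG)$. Part \eqref{t1} now follows from
\eqref{eq:converse} and Lemma~\ref{lem:slopes}\eqref{s1}.

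For \eqref{t2}, suppose that $\mu^-(\cN)=-1/r$, and choose a stable
quotient $\cQ$ of $\cN$ with this slope. The rank and degree of $\cQ$ are
coprime, so they equal $r$ and $-1$. We may thus take $\cG=\cQ^*$. Then
$\cN\otimes\cG$ surjects onto $\cQ\otimes\cQ^*$, hence onto $\OO_C$. This
contradicts the vanishing of $H^1(C,\cN\otimes\cG)$.
\end{proof}

\subsection{Mukai's conjecture}
\label{subsec:mukai}

For an adjoint line bundle, the vanishing required by Lemma~\ref{lem:test}
can be read off from a Buchsbaum--Rim complex.

\begin{prop}
\label{prop:adjoint}
Let $A$ be ample, let $B$ be nef, and let $L=K_X+(n+1+r)A+B$, with
$r\ge 1$. Then $L$ is admissible, and $\mu^-(\cN(L,A))\ge -1/r$.
\end{prop}

\begin{proof}
Admissibility follows from \eqref{eq:canonical} and \eqref{eq:ample}.
Choose a stable bundle $\cG$ of rank $r$ and degree $1$, and put
$\cF=A\otimes\pi^*\cG$. The Buchsbaum--Rim complex of the surjection
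$W\otimes\OO_X\to\cF$ is exact, see \cite[Appendix~B.2]{La}. It gives a
resolution $\cdots\to\cC_1\to\cC_0\to\cK_{\cG}\to 0$, with
\[
\cC_j=\bw^{r+1+j}W\otimes(\Sym^j\cF)^*\otimes\det\cF^* .
\]
In view of Lemma~\ref{lem:test}\eqref{t1}, it suffices to show that
$H^{j+1}(X,\cC_j\otimes L)=0$ for $0\le j\le n-1$. The bundle
$\cC_j\otimes L$ is a direct sum of copies of
\[
P_j\otimes\pi^*\big((\Sym^j\cG)^*\otimes\det\cG^*\big),
\quad\text{where } P_j=K_X+(n+1-j)A+B .
\]
Since $a(P_j)\ge 1-j>-n$, this bundle has no higher direct images. Its
cohomology is therefore computed on the curve $C$, and vanishes in degrees
at least $2$. This takes care of $j\ge 1$.

For $j=0$, we have $a(P_0)\ge 1$ and $\nu(P_0)\ge (n+1)/n>1$. As
$\det\cG$ has degree $1$, we get $\mu^-(\pi_*P_0\otimes\det\cG^*)>0$, and
so $H^1(X,\cC_0\otimes L)=0$.
\end{proof}

\begin{theorem}
\label{thm:mukai}
Let $X=\PP(\cE)$, where $\cE$ has rank $n\ge 2$ on an elliptic curve. If
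$A$ is ample and $B$ is nef, then $L=K_X+(n+2+p)A+B$ has property $N_p$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:adjoint}, with $r=p+1$, shows that $L$ is admissible
and that $\mu^-(\cN(L,A))\ge -1/(p+1)$. Let $1\le i\le p+1$ and $q\ge 1$.
The line bundle $P=L^q\otimes A^{-i}$ is the sum of $K_X+(n+1)A$ and a nef
line bundle. Thus $a(P)\ge 1$ and $\nu(P)>1$. By
Proposition~\ref{prop:powers}, the bundle $\bw^iM_L\otimes L^q$ is regular,
and
\[
\mu^-\big(\pi_*(\bw^iM_L\otimes L^q)\big)\ge -\frac{i}{p+1}+\nu(P)>0 .
\]
Hence its first cohomology vanishes, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Park \cite[\S5]{Pa3} has shown that Mukai's coefficient is optimal for
ruled varieties. We include a short verification over an elliptic curve.

\begin{example}
\label{ex:sharp}
Let $\cE$ be stable of rank $n$ and degree $1$, so that $H$ is ample. By
Riemann--Roch, $\cE$ has a non-zero map to a line bundle of degree $1$, and
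this map is surjective because $\mu^-(\cE)>0$. It defines a section
$\Gamma\subset X$ with $H\cdot\Gamma=1$ and $K_X\cdot\Gamma=1-n$. The line
bundle $L=K_X+(n+1+p)H$ is admissible, and it satisfies $a(L)=p+1$ and
$L\cdot\Gamma=p+2$.

Let $U$ be the image of $V$ in $H^0(\Gamma,L|_\Gamma)$, and put
$i=\dim U-1$. Then $1\le i\le p+1$. The bundle $M_L|_\Gamma$ surjects onto
the kernel of $U\otimes\OO_\Gamma\to L|_\Gamma$, which has rank $i$ and
determinant $L^{-1}|_\Gamma$. Hence $\bw^iM_L\otimes L$ surjects onto
$\OO_\Gamma$. It is regular by Proposition~\ref{prop:powers}, so its direct
image surjects onto $\OO_C$. Thus $H^1(X,\bw^iM_L\otimes L)\ne 0$, and $L$
does not have property $N_p$.
\end{example}

\section{Elliptic ruled surfaces}
\label{sect:surfaces}

We now take $\cE$ to be stable of rank $2$ and degree $1$. Then $X$ is the
elliptic ruled surface with $e=-1$, and $H\equiv C_0$ is ample. A line
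bundle $L\equiv aC_0+bf$ has $a(L)=a$ and $\nu(L)=a/2+b$.

\subsection{A strict slope bound}
\label{subsec:strict}

When $b\le 0$, the numerical conditions in Theorem~\ref{thm:intro1} leave
no room to spare, and we need the strict inequality from
Lemma~\ref{lem:test}\eqref{t2}. It is available because, for $A=H$, the
bundle $\cK_{\cG}$ has rank $2$.

\begin{prop}
\label{prop:strict}
Let $L\equiv aC_0+bf$, and let $r$ be an integer with
\[
1\le r\le \min\{a,\ a+b-2,\ a+2b-2\}.
\]
Then $L$ is admissible, and $\mu^-(\cN(L,H))>-1/r$.
\end{prop}

\begin{proof}
We have $a\ge 1$ and $\nu(L)\ge 3/2$, so $L$ is admissible. Let $\cG$ be
any stable bundle of rank $r$ and degree $1$, and let $\cK=\cK_{\cG}$ be
given by \eqref{eq:KG}, with $A=H$. By Lemma~\ref{lem:test}\eqref{t2}, it
is enough to prove that $H^1(X,\cK\otimes L)=0$.

The space $W=H^0(C,\cE\otimes\cG)=\Hom(\cG^*,\cE)$ has dimension $r+2$.
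Hence $\cK$ has rank $2$, and $\det\cK\equiv -rC_0-f$. Since
$\cK\cong\cK^*\otimes\det\cK$, we obtain
\[
\cK\otimes L\cong\cK^*\otimes P,
\quad\text{where } P=L\otimes\det\cK\equiv(a-r)C_0+(b-1)f .
\]
Our hypotheses give $a(P)\ge 0$ and $\nu(P)=(a+2b-2-r)/2\ge 0$. Consider the
dual of \eqref{eq:KG},
\begin{equation}
\label{eq:dual}
0\longrightarrow H^{-1}\otimes\pi^*\cG^*\longrightarrow W^*\otimes\OO_X
\longrightarrow\cK^*\longrightarrow 0 .
\end{equation}
The bundle $\cK^*$ is globally generated and the fibers are lines, so
$\cK^*$ is regular. Then $\cK^*\otimes P$ is regular too, and it remains to
show that $\mu^-(\pi_*(\cK^*\otimes P))>0$.

First suppose that $r=a$. Then $b\ge 2$, because $r\le a+b-2$, and
$P=\pi^*\xi$ with $\deg\xi=b-1>0$. From \eqref{eq:dual} we get
$\pi_*(\cK^*\otimes P)=W^*\otimes\xi$, and the claim is clear.

Now suppose that $r<a$. Put $\cT=\pi_*(\cK^*\otimes H)$. Twisting
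\eqref{eq:dual} by $H$ and pushing forward, we obtain an exact sequence
\[
0\longrightarrow\cG^*\xrightarrow{\ c\ }W^*\otimes\cE\longrightarrow\cT
\longrightarrow 0 .
\]
Here $c$ is the coevaluation map. That is, $(w\otimes\id)\circ c=w$ for
every $w\in W=\Hom(\cG^*,\cE)$.

We claim that $\mu^-(\cT)>1/2$. If not, $\cT$ has a stable quotient $\cQ$
of slope at most $1/2$. Some component $\cE\to\cQ$ of the surjection
$W^*\otimes\cE\to\cQ$ is non-zero, and by stability it is an isomorphism.
Since $\End(\cE)=\C$, the surjection $W^*\otimes\cE\to\cQ\cong\cE$ equals
$w\otimes\id$ for some non-zero $w\in W$. It factors through $\cT$, so
$w=(w\otimes\id)\circ c=0$. This contradiction proves the claim.

Finally, $a(P\otimes H^{-1})\ge 0$ and $\nu(P\otimes H^{-1})\ge -1/2$. By
Lemma~\ref{lem:regular}\eqref{r1}, the bundle $\pi_*(\cK^*\otimes P)$ is a
quotient of $\cT\otimes\pi_*(P\otimes H^{-1})$. Its minimal slope is
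therefore positive, as required.
\end{proof}

\subsection{Proof of the conjecture}
\label{subsec:gp}

Proposition~\ref{prop:powers} handles the exterior powers $\bw^iM_L$ with
$i\le a$. For larger $i$, we use the fact that $M_L$ has only $a$ negative
summands on each fiber.

\begin{theorem}
\label{thm:gp}
A line bundle $L\equiv aC_0+bf$ on $X$ has property $N_p$ if and only if
$a\ge 1$, $a+b\ge p+3$, and $a+2b\ge p+3$.
\end{theorem}

\begin{proof}
The three inequalities are necessary by \cite[Theorem~1.1]{Pa2}. Assume
that they hold. Write $\nu=\nu(L)=a/2+b$ and $\cN=\cN(L,H)$. Fix
$1\le i\le p+1$ and $q\ge 1$, and note that
\begin{equation}
\label{eq:range}
i\le a+b-2,\qquad i\le a+2b-2=2\nu-2 .
\end{equation}
By Proposition~\ref{prop:strict}, $L$ is admissible. We must show that
$\cF=\bw^iM_L\otimes L^q$ has no first cohomology. For this, it suffices to
prove that $\cF$ is regular and that $\mu^-(\pi_*\cF)>0$.

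\smallskip
\noindent\emph{Case 1: $i\le a$.}
By \eqref{eq:range}, Proposition~\ref{prop:strict} applies with $r=i$, and
gives $i\,\mu^-(\cN)>-1$. By Proposition~\ref{prop:powers}, $\cF$ is
regular, and
\[
\mu^-(\pi_*\cF)>-1+q\nu-\tfrac{i}{2}\ge -1+\nu-\tfrac{i}{2}\ge 0 .
\]

\smallskip
\noindent\emph{Case 2: $i>a$.}
Now \eqref{eq:range} gives $1\le i-a\le b-2$, and so $\nu>b\ge 3$. On a
fiber $F\cong\PP^1$, the sequence \eqref{eq:filtration} splits, and
\[
M_L|_F\cong\pi^*\cM|_F\oplus\OO_F(-1)^{\oplus a},
\]
where the first summand is trivial. Thus $\bw^iM_L|_F$ is the direct sum of
the bundles
$\bw^j(\OO_F(-1)^{\oplus a})\otimes\bw^{i-j}\pi^*\cM|_F$, for
$0\le j\le a$. This shows that $\cF$ is regular. It also shows that the
wedge product map
\[
M_L^{\otimes a}\otimes\pi^*\cM^{\otimes(i-a)}\longrightarrow\bw^iM_L
\]
restricts to a split surjection on each fiber. Hence $\pi_*\cF$ is a
quotient of
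\[
\pi_*(M_L^{\otimes a}\otimes L^q)\otimes\cM^{\otimes(i-a)} .
\]

Proposition~\ref{prop:strict} applies with $r=a$. Together with
Proposition~\ref{prop:powers}, it shows that the first factor has minimal
slope greater than $-1+q\nu-a/2\ge b-1$. By
Lemma~\ref{lem:slopes}\eqref{s3}, we have
$\mu^-(\cM)\ge-\nu/(\nu-1)>-b/(b-1)$. Altogether,
\[
\mu^-(\pi_*\cF)>b-1-\frac{b(b-2)}{b-1}=\frac{1}{b-1}>0 .
\]

In both cases $H^1(X,\cF)=0$, and Lemma~\ref{lem:criterion} finishes the
proof.
\end{proof}

\begin{remark}
\label{rem:factor2}
The sequence \eqref{eq:filtration} alone does not lead to this theorem.
The bundle $\pi_*(\bw^{p+1}M_L\otimes L)$ contains
$\bw^{p+1}\cM\otimes\cV$, whose slope is $\nu-(p+1)\nu/(\nu-1)$. This
number is positive only if $a+2b\ge 2p+5$, which is the bound in
\cite{Pa1}. In the remaining range, the direct image is ample although
this subbundle is not.
\end{remark}

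\begin{example}
\label{ex:secants}
The secant lines of an elliptic normal curve of degree $d\ge 4$ are
parametrized by its symmetric square $X$. The Pl\"ucker line bundle has
degree $d-2$ on $f$ and degree $d-1$ on $C_0$, so its class is
$(d-2)C_0+f$. By Theorem~\ref{thm:gp}, it has property $N_p$ if and only if
$p\le d-4$.
\end{example}

\section{Projective bundles over an arbitrary curve}
\label{sect:genus}

We return to a curve $C$ of any genus $g\ge 1$, and a bundle $\cE$ of any
rank $n\ge 2$.

\subsection{Evaluation at general points}
\label{subsec:points}

The following lemma is a variant of the general position argument behind
Green's vanishing theorem \cite[Theorem~3.a.1]{Gr1}.

\begin{lemma}
\label{lem:points}
Let $\cV$ be a vector bundle on $C$, let $V=H^0(C,\cV)$, and let $k\ge 1$.
Suppose that $H^1(C,\cV(-D))=0$ for some divisor $D$ of degree at least
$g+k$. Let $\gamma\colon\bw^kV\to H^0(C,\omega_C)$ be a linear map such
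that $\gamma(s_1\wedge\dots\wedge s_k)$ vanishes at every common zero of
$s_1,\dots,s_k$. Then $\gamma=0$.
\end{lemma}

\begin{proof}
Subtracting points from $D$ preserves the vanishing, so we may assume that
$\deg D=g+k$. The map $C^{g+k}\to\Pic^{g+k}(C)$ is surjective. By
semicontinuity, general points $x_1,\dots,x_{g+k}$ satisfy
$H^1(C,\cV(-\sum x_j))=0$. Moreover, these points are distinct, and no
non-zero section of $\omega_C$ vanishes at $g$ of them.

The evaluation map $V\to\bigoplus_j\cV|_{x_j}$ is surjective. Hence $V$ is
spanned by sections which vanish at all the points $x_j$ but at most one.
Any $k$ such sections have at least $g$ common zeros among the $x_j$, so
$\gamma$ kills their wedge product. These products span $\bw^kV$.
\end{proof}

\subsection{An extension of Green's theorem}
\label{subsec:green}

The sequence \eqref{eq:filtration} induces a filtration of the relevant
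direct images. Slopes dispose of all graded pieces but one, and
Lemma~\ref{lem:points} deals with the last.

\begin{theorem}
\label{thm:genus}
Let $L$ be a line bundle on $X=\PP(\cE)$ with $a=a(L)\ge 1$. Suppose that
$\OO_{\PP^{n-1}}(a)$ has property $N_p$, and that $H^1(C,\pi_*L(-D))=0$ for
some divisor $D$ of degree $g+p+2$. Then $L$ has property $N_p$.
\end{theorem}

\begin{proof}
By \eqref{eq:converse}, we have $\nu=\nu(L)\ge 2g+p+1$. Thus $L$ is
admissible, and $\mu^-(\cM)\ge -2$ by Lemma~\ref{lem:slopes}\eqref{s3}.

For $0\le j\le p+1$ and $q\ge 1$, put
$\cR_{j,q}=\pi_*(\bw^j\cR\otimes L^q)$. On each fiber, $\cR$ restricts to
the kernel bundle of $\OO_{\PP^{n-1}}(a)$. Lemma~\ref{lem:criterion},
applied to the fibers, gives $R^1\pi_*(\bw^j\cR\otimes L^q)=0$. The sheaf
$\cR_{j,q}$ is the kernel of the Koszul differential
\[
\bw^j\cV\otimes\pi_*L^q\longrightarrow\bw^{j-1}\cV\otimes\pi_*L^{q+1}.
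\]
Up to a twist by a line bundle, this map is obtained from $\cE$ by a
morphism of $\GL_n$-representations. By complete reducibility, its kernel
is a direct summand of its source. Hence $\mu^-(\cR_{j,q})\ge(j+q)\nu$.

Fix $1\le i\le p+1$ and $q\ge 1$, and put
$\cP=\pi_*(\bw^iM_L\otimes L^q)$. From \eqref{eq:filtration} and the
vanishing of the first direct images above, we see that
$H^1(X,\bw^iM_L\otimes L^q)=H^1(C,\cP)$. We also see that $\cP$ has a
filtration with graded pieces
\[
\bw^{i-j}\cM\otimes\cR_{j,q},\qquad 0\le j\le i,
\]
where the piece with $j=0$ is a subbundle. If $j+q\ge 2$, the corresponding
piece has minimal slope at least $2\nu-2(p+1)\ge 4g$, and so it has no
first cohomology. This proves that $H^1(C,\cP)=0$ when $q\ge 2$.

Now let $q=1$, and put $\cP_0=\bw^i\cM\otimes\cV\subset\cP$. We have just
seen that $H^1(C,\cP/\cP_0)=0$, that is, $\Hom(\cP/\cP_0,\omega_C)=0$. By
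Serre duality, it remains to prove that every map
$\psi\colon\cP\to\omega_C$ vanishes on $\cP_0$.

The sheaf $\cP$ is the kernel of the Koszul differential
$\bw^iV\otimes\cV\to\bw^{i-1}V\otimes\pi_*L^2$. In particular, it is a
subbundle of $\bw^iV\otimes\cV$. The preceding Koszul differential defines
a map
\[
\delta\colon\bw^{i+1}V\otimes\OO_C\longrightarrow\cP,\qquad
s_0\wedge\dots\wedge s_i\longmapsto
\sum_{l=0}^{i}(-1)^l\,
(s_0\wedge\dots\wedge\widehat{s_l}\wedge\dots\wedge s_i)\otimes s_l .
\]
The section $\delta(s_0\wedge\dots\wedge s_i)$ of $\cP$ vanishes at every
common zero of $s_0,\dots,s_i$ on $C$. Lemma~\ref{lem:points}, with
$k=i+1\le p+2$, therefore shows that $\psi\circ\delta=0$.

On the other hand, the image of $\delta$ contains $\cP_0$. Indeed, let
$m_1,\dots,m_i$ be local sections of $\cM$, and let $s$ be a local section
of $V\otimes\OO_C$, with image $\bar s$ in $\cV$. Then
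\[
\delta(s\wedge m_1\wedge\dots\wedge m_i)=
(m_1\wedge\dots\wedge m_i)\otimes\bar s ,
\]
and such elements generate $\cP_0$. Hence $\psi$ vanishes on $\cP_0$. We
conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Ruled surfaces and split bundles}
\label{subsec:split}

The vanishing hypothesis of Theorem~\ref{thm:genus} becomes numerical when
$\cE$ is built out of line bundles without loss of slope.

\begin{corollary}
\label{cor:split}
Suppose $\cE$ has a filtration whose graded pieces are line bundles of
degree at least $\mu^-(\cE)$; for instance, let $\cE$ be a direct sum of
line bundles.
\begin{enumerate}
\item \label{c1}
If $a=a(L)\ge 1$, if $\OO_{\PP^{n-1}}(a)$ has property $N_p$, and if
$\nu(L)\ge 2g+1+p$, then $L$ has property $N_p$.
\item \label{c2}
If $A$ is ample and $B$ is nef, then $K_X+(n+2+p)A+B$ has property $N_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
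In \eqref{c1}, the bundle $\pi_*L$ has a filtration whose graded pieces are
line bundles of degree at least $\nu(L)$. For a general divisor $D$ of
degree $g+p+2$, the graded pieces of $\pi_*L(-D)$ are general line bundles
of degree at least $g-1$, hence non-special. Thus Theorem~\ref{thm:genus}
applies.

For \eqref{c2}, note that the last graded piece of $\cE$ is a quotient line
bundle, so its degree is at least $\mu^-(\cE)$, as are the degrees of all
the other pieces. Since $\mu^-$ of an extension is at least the minimum of
$\mu^-$ of the pieces, the least of these degrees equals $\mu^-(\cE)$. In
particular, $\mu^-(\cE)$ is an integer, and so $\nu(A)\ge 1$. By
\eqref{eq:canonical}, the line bundle $L=K_X+(n+2+p)A+B$ has
$\nu(L)\ge 2g+n+p$ and $a(L)\ge p+2$. Since $\OO_{\PP^{n-1}}(a)$ has
property $N_a$ by \cite[Theorem~2.2]{Gr2}, part \eqref{c1} applies.
\end{proof}

\begin{corollary}
\label{cor:ruled}
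Let $X$ be a ruled surface over $C$ with $e\ge 0$, and let
$L\equiv aC_0+bf$, with $a\ge 1$. If $b-ae\ge 2g+1+p$, then $L$ has
property $N_p$. Moreover, Mukai's conjecture holds for $X$.
\end{corollary}

\begin{proof}
A normalized bundle $\cE$ with $X=\PP(\cE)$ is an extension of a line
bundle of degree $-e$ by $\OO_C$. Hence $\mu^-(\cE)=-e$ and
$\nu(L)=b-ae$. Rational normal curves have property $N_p$ for every $p$.
Both assertions now follow from Corollary~\ref{cor:split}.
\end{proof}

This bound is optimal. Park \cite[Corollary~1.4 and Theorem~1.5]{Pa2}
proved that property $N_p$ forces $b-ae\ge 2g+1+p$ if $C$ is hyperelliptic,
and also if $g\ge 3$ and $b-ae\ge 3g-2$. In these cases,
Corollary~\ref{cor:ruled} thus determines all line bundles with property
$N_p$, for every $e\ge 0$.

\begin{remark}
\label{rem:open}
For $g\ge 2$, neither of our arguments covers an arbitrary stable bundle
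$\cE$. The proof of Lemma~\ref{lem:generation} uses that bundles of
positive minimal slope are non-special, which is true only for $g\le 1$.
Furthermore, the vanishing hypothesis of Theorem~\ref{thm:genus} does not
follow from the inequality $\nu(L)\ge 2g+1+p$, because of Raynaud's
semistable bundles without theta divisors \cite{Ra}. We do not know whether
Mukai's conjecture holds for all ruled surfaces with $g\ge 2$ and $e<0$.
\end{remark}

\end{document}
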